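# Finite presentability and the word problem under quasi-isometry: a proof by lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites proved that finite presentability, and finite presentability with solvable word problem, are quasi-isometry invariants of finitely generated left cancellative monoids. We deduce both theorems from one short lifting lemma, without 2-complexes, homotopies or Dehn functions. The proof needs only one of the two monoids to be left cancellative, and only a one-sided quasi-retraction in place of a quasi-isometry.

## 1. Introduction

Let $B$ be a finite alphabet. A *$B$-set* is a set $X$ with a map $x\mapsto xb$ for each $b\in B$, so that words over $B$ act on the right. Put
$$d(x,y)=\min\{|u| : u\in B^*,\ xu=y\},$$
with $\min\emptyset=\infty$. This distance satisfies the triangle inequality but need not be symmetric. Throughout, "$y$ is within $n$ of $x$" means $d(x,y)\le n$. A monoid generated by $B$ is a $B$-set, and $d$ is then the distance in its directed right Cayley graph.

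Let $M$ and $N$ be monoids with finite generating sets $A$ and $B$. A map $f\colon M\to N$ is a *quasi-isometry* if there are constants $\lambda\ge1$ and $\epsilon,\mu\ge0$ such that

- $\lambda^{-1}d(m,m')-\epsilon\le d(f(m),f(m'))\le\lambda d(m,m')+\epsilon$ for all $m,m'\in M$;
- for each $x\in N$ there is $m\in M$ with $d(f(m),x)\le\mu$ and $d(x,f(m))\le\mu$.

We reprove the two main theorems of Gray and Kambites [9].

**Theorem A.** *Let $M$ and $N$ be quasi-isometric, finitely generated, left cancellative monoids. Then $M$ is finitely presentable if and only if $N$ is.*

**Theorem B.** *Let $M$ and $N$ be quasi-isometric, finitely presentable, left cancellative monoids. Then $M$ has solvable word problem if and only if $N$ has.*

### Previous work

For groups, Theorem A is classical [4, Proposition I.8.24] and Theorem B is due to Alonso [1]. Alonso also showed that finite presentability of groups passes to quasi-retracts [2]. Awang, Pfeiffer and Ruškuc [3] showed that Theorem A fails for general monoids, even when the unlabelled Cayley graphs are isomorphic.

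For left cancellative monoids, the only earlier proof I know is that of [9]. It attaches directed 2-complexes, in the sense of Guba and Sapir, to a Cayley graph. In the numbering of the arXiv version, it then

1. shows that finite presentability is equivalent to directed simple connectivity of one of these complexes (Theorem 3.1);
2. constructs a quasi-inverse with additional properties (Lemma 3.2);
3. transports homotopies between the complexes, and joins each path to its transported copy by a ladder of 2-cells (Lemma 3.3).

Theorem B is obtained by tracking Dehn functions through steps 1 and 3. The standard proofs for groups and metric spaces [4, 6, 7] also transport paths and homotopies.

### What is new

We replace this machinery by a single lemma (§3). Let $P$ be the monoid defined by the short relations of $N$. The map $P\to N$ is injective on balls of a fixed radius. Three applications of this fact lift $f$ to $P$ and produce an inverse of $P\to N$. That proves Theorem A.

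The hypotheses of the lemma can be written as first-order axioms, so Theorem B follows from its statement with no further estimate. The only outside tool is Gödel's completeness theorem, used for Theorem B alone.

The result obtained, Theorem 1 below, is stronger than Theorems A and B. An optional last section recovers the comparison of Dehn functions that [9] obtains along the way.

Several ingredients have antecedents. Describing simple connectivity by coverings is classical; for undirected graphs and coverings injective on balls, see de la Salle and Tessera [7, §2]. Cohen [5, §§3–4] integrates local data over a finitely presented group and encodes quasi-isometries by local rules, in order to study the domino problem. Our Step 1 and our axioms are in the same spirit. The algorithm in §4 is the usual decision procedure for a complete, effectively axiomatised theory, applied only to equations.

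## 2. Statement

Let $X$ be a $B$-set with a base point $o$, and let $C$ be a positive integer. A *$C$-retraction* of $M$ onto $X$ is a pair of maps $f\colon M\to X$ and $g\colon X\to M$ such that the five distances
$$d(f(m),f(ma)),\quad d(g(x),g(xb)),\quad d(fg(x),x),\quad d(o,f(1)),\quad d(1,g(o))\tag{1}$$
are at most $C$ for all $m\in M$, $x\in X$, $a\in A$ and $b\in B$. When $X=N$ we take $o=1$.

**Theorem 1.** *Let $M$ be any finitely presentable monoid, and let $N$ be a finitely generated left cancellative monoid. Suppose that for some $C$ there is a $C$-retraction of $M$ onto $N$. Then:*

*(a) $N$ is finitely presentable;*

*(b) if $M$ has solvable word problem, so has $N$.*

By [3], the cancellativity hypothesis on $N$ cannot be dropped.

**Theorem 1 implies Theorems A and B.** Let $f\colon M\to N$ be a quasi-isometry. For each $x\in N$ choose $g(x)\in M$ with $d(fg(x),x)\le\mu$ and $d(x,fg(x))\le\mu$. Then
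$$d(fg(x),fg(xb))\le\mu+1+\mu.$$
So the first three distances in (1) are at most $\lambda+\epsilon$, $\lambda(2\mu+1+\epsilon)$ and $\mu$, respectively. The last two are fixed finite numbers. Thus $(f,g)$ is a $C$-retraction for large $C$, and Theorem 1 applies. The converse implications follow by exchanging $M$ and $N$. ∎

## 3. The lifting lemma

Assume the hypotheses of Theorem 1. Fix a finite presentation $M=\langle A\mid R\rangle$, and enlarge $C$ so that both sides of every relation in $R$ have length at most $C$. Put
$$k=C^2+2C,$$
and call a word over $B$ *short* if its length is at most $k$. Let $S$ be the finite set of pairs of short words that are equal in $N$, and let
$$P=\langle B\mid S\rangle .$$
Consider the following condition on a $B$-set $X$:
$$xp=xq\iff(p,q)\in S\qquad\text{for all }x\in X\text{ and all short }p,q.\tag{2}$$
It holds for $X=N$ because $N$ is left cancellative. This is our only use of cancellativity.

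**Lemma.** *Let $X$ be a $B$-set with base point $o$ that satisfies (2), and let $(f,g)$ be a $C$-retraction of $M$ onto $X$. Then $P$ acts on $X$, and the map $\pi\colon P\to X$, $\pi(t)=ot$, is injective.*

*Proof.* The implication $\Leftarrow$ in (2) says that $P$ acts on $X$. Say that $t\in P$ *lies over* $\pi(t)$. The implication $\Rightarrow$ gives:

> $(\ast)$ If two elements of $P$ lie over the same point, and both are within $k$ of some $t\in P$, then they are equal.

Indeed, they are $tp$ and $tq$ with $p,q$ short and $\pi(t)p=\pi(t)q$, so $(p,q)\in S$.

If $x=\pi(t)p$ with $|p|\le C$, then $tp$ lies over $x$ and is within $C$ of $t$. By $(\ast)$ it is the only such element. We call it *the lift of $x$ near $t$*. It is defined whenever $d(\pi(t),x)\le C$.

**Step 1: lift $f$ to $P$.** Let $Z=\{(m,t)\in M\times P : t\text{ lies over }f(m)\}$. Make $Z$ an $A$-set by
$$(m,t)\,a=(ma,\ \text{the lift of }f(ma)\text{ near }t).$$
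A word $w$ sends $(m,t)$ to a pair $(mw,t')$, where $t'$ lies over $f(mw)$ and is within $C|w|$ of $t$. Since $C^2\le k$, property $(\ast)$ shows that the two sides of each relation in $R$ act in the same way. Hence $M$ acts on $Z$.

Let $t_0$ be the lift of $f(1)$ near $1$, and define $F\colon M\to P$ by $(1,t_0)\,m=(m,F(m))$. Then $F(m)$ lies over $f(m)$. Also $(m,F(m))\,w=(mw,F(mw))$ for every word $w$, so
$$d(F(m),F(m'))\le C\,d(m,m').$$

**Step 2: invert $\pi$.** For $x\in X$, the element $Fg(x)$ lies over $fg(x)$, and $d(fg(x),x)\le C$. So we may define
$$s(x)=\text{the lift of }x\text{ near }Fg(x).$$
For $b\in B$, both $s(x)b$ and $s(xb)$ lie over $xb$, and
$$d(Fg(x),s(x)b)\le C+1,\qquad d(Fg(x),s(xb))\le d(Fg(x),Fg(xb))+C\le C^2+C.$$
By $(\ast)$, $s(xb)=s(x)b$. Likewise, both $1$ and $s(o)$ lie over $o$, and
$$d(1,s(o))\le d(1,F(1))+d(F(1),Fg(o))+d(Fg(o),s(o))\le C+C^2+C=k.$$
By $(\ast)$, $s(o)=1$. Therefore $s(\pi(t))=s(ot)=s(o)t=t$ for all $t\in P$, and $\pi$ is injective. ∎

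## 4. Proof of Theorem 1

**(a)** Apply the Lemma to $X=N$. The map $\pi$ is the natural surjective homomorphism $P\to N$, and it is injective. So $N=\langle B\mid S\rangle$. ∎

**(b)** We use the completeness theorem in the following standard form: the logical consequences of a decidable set of first-order sentences, in a finite language with one or several sorts, can be listed by an algorithm [8, §§2.5 and 4.3].

Consider structures consisting of an $A$-set $Y$ with base point $e$, a $B$-set $X$ with base point $o$, and maps $f\colon Y\to X$ and $g\colon X\to Y$. The condition $d(z,z')\le C$ is first-order, being the finite disjunction of the equations $zw=z'$ with $|w|\le C$. Let $T$ consist of the following sentences.

1. The finitely many sentences saying that the distances (1) are at most $C$, with $Y$ and $e$ in place of $M$ and $1$.
2. The finitely many sentences expressing (2).
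3. For all $w,w'\in A^*$, the sentence $ew=ew'$ if $w=w'$ in $M$, and the sentence $ew\ne ew'$ otherwise.

The set $T$ is decidable because $M$ has solvable word problem. It has a model, with $Y=M$ and $X=N$.

Now take any model of $T$. By item 3, $eA^*$ is a copy of the $A$-set $M$, with $e$ corresponding to $1$. By item 1 and induction on word length, $f(eA^*)\subseteq oB^*$ and $g(oB^*)\subseteq eA^*$. So the Lemma applies to the $B$-set $oB^*$. Since $P=N$ by (a), for all $u,v\in B^*$ we get
$$ou=ov\text{ in the model}\iff u=v\text{ in }N.$$

Thus exactly one of the sentences $ou=ov$ and $ou\ne ov$ is a consequence of $T$, and it is the first precisely when $u=v$ in $N$. To solve the word problem of $N$, list the consequences of $T$ until one of the two appears. ∎

This completes the proofs of Theorems 1, A and B.

## 5. Supplement: Dehn functions

Nothing above depends on this section. Here we write the maps $F$ and $s$ as words and count the uses of $(\ast)$. The count corresponds to the one in [9, Lemma 3.3].

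Let $\delta_M(n)$ be the least number such that any two words of total length at most $n$ that are equal in $M$ are joined by at most $\delta_M(n)$ applications of relations in $R$. Define $\delta_N$ in the same way from $\langle B\mid S\rangle$.

**Proposition.** *In the setting of §3, $\delta_N(n)\le\delta_M(C(n+2))+n+2$.*

*Proof.* Whenever $d(x,y)\le C$ in $M$ or in $N$, fix a word $[x,y]$ of length at most $C$ with $x[x,y]=y$. Inside $f$, $g$ and $[\cdot,\cdot]$, a word stands for the element it represents. Write $\varnothing$ for the empty word. For $w\in A^*$ and $u\in B^*$, define words
$$\begin{aligned}
\Phi(\varnothing)&=[1,f(1)], & \Phi(wa)&=\Phi(w)\,[f(w),f(wa)],\\
\Gamma(\varnothing)&=[1,g(1)], & \Gamma(ub)&=\Gamma(u)\,[g(u),g(ub)],
\end{aligned}$$
and $\sigma(u)=\Phi(\Gamma(u))\,[fg(u),u]$. Then $\Phi(w)$, $\Gamma(u)$ and $\sigma(u)$ represent $f(w)$, $g(u)$ and $u$, respectively, and $|\Gamma(u)|\le C(|u|+1)$.

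The word $\sigma(\varnothing)$ is short and represents $1$. The words $\sigma(u)b$ and $\sigma(ub)$ are equal in $N$, and each consists of $\Phi(\Gamma(u))$ followed by a short word. By (2), they differ by at most one application of $S$. By induction, $u$ is joined to $\sigma(u)$ by at most $|u|+1$ applications.

Next consider an application $w_1rw_2\to w_1r'w_2$ of a relation in $R$. In $\Phi(w_1rw_2)$ it changes only the block contributed by $r$, because $w_1rz=w_1r'z$ in $M$ for every prefix $z$ of $w_2$. The old and new blocks are short, and both lead from $f(w_1)$ to $f(w_1r)$. By (2), they form a pair in $S$.

Finally, let $u=v$ in $N$ with $|u|+|v|\le n$. Then $\Gamma(u)=\Gamma(v)$ in $M$, and $[fg(u),u]$ and $[fg(v),v]$ are the same word. So $\sigma(u)$ is joined to $\sigma(v)$ by at most $\delta_M(C(n+2))$ applications of $S$. Joining $u$ to $\sigma(u)$ and $\sigma(v)$ to $v$ takes at most $n+2$ more. ∎

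For $n\ge1$ the bound is at most $\delta_M(3Cn)+3n$. By symmetry, quasi-isometric finitely presented left cancellative monoids have equivalent Dehn functions, as in [9].

A finitely presented monoid has solvable word problem exactly when its Dehn function has a computable upper bound. So the Proposition also gives a proof of Theorem 1(b) that avoids the completeness theorem.
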